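\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PsAut}{\operatorname{PsAut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
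\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}

\numberwithin{equation}{section}

\begin{document}

\title{The cone conjecture for moduli of sheaves on rational elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a smooth projective rational surface over $\CC$, polarized by an
ample divisor $H$. For $\gamma=(r,c_1,\chi)$ with $r>0$, we write
$\overline{M}_H(\gamma)$ for the moduli space of semi-stable sheaves with these
invariants. Such spaces are linked to each other by many contractions.
Extending a method of Maruyama, Yoshioka \cite{Y2} obtained two kinds of
contractions from universal extensions by an exceptional bundle. On $\PP^2$ he
found cases where one of them, together with the map to the Uhlenbeck
compactification, accounts for the whole nef cone. The general problem behind
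this is to control all contractions and all birational models of
$\overline{M}_H(\gamma)$. For $\PP^2$ there are finitely many, and the cones of
divisors are now well understood (\cite{BMW}, \cite{CHW}, \cite{LZ1}).

For K3 and abelian surfaces the cones need not be polyhedral, and finiteness
holds only modulo automorphisms. This is the cone conjecture of Morrison and
Kawamata \cite{Ka}. It was proved for the resulting hyperk\"ahler manifolds by
Markman and Yoshioka \cite{MY} (see also \cite{AV}). Totaro \cite{To} formulated
the conjecture for pairs and proved it in dimension 2, where rational elliptic
surfaces are the basic examples with non-zero boundary. For moduli spaces on
these surfaces, the only case in the literature that we know of is due to Kopper
\cite{Ko}, who treated the nef cone of the Hilbert scheme of points on a general
rational elliptic surface.

In this note, we prove both the nef and the movable parts of the conjecture for
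every positive rank, all Chern classes and every polarization, whenever $-K_X$
is semi-ample. Thus $X$ is a weak del Pezzo surface or, in the main case, a
relatively minimal rational elliptic surface. Reducible fibers and a multiple
fiber are allowed.

Let us fix the terminology. A \emph{Calabi--Yau boundary} on a normal projective
variety $M$ is an effective $\QQ$-divisor $\Delta$ such that $(M,\Delta)$ is klt
and $K_M+\Delta\sim_\QQ 0$. We denote by $\Nef^e(M)$ and $\Mov^e(M)$ the sets of
classes of effective $\RR$-Cartier divisors in the nef cone and in the closed
movable cone. The groups of automorphisms and of pseudo-automorphisms preserving
$\Delta$ are $\Aut(M,\Delta)$ and $\PsAut(M,\Delta)$. A \emph{birational
contraction} is a birational map of normal projective varieties whose inverse
contracts no divisor.

\begin{thm}\label{thm:main}
Assume that $-K_X$ is semi-ample. Let $M$ be a connected component of
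$\overline{M}_H(\gamma)$ which contains a stable sheaf, or more generally the
target of a birational contraction of such a component. Then $M$ has a
Calabi--Yau boundary, and the following hold for every Calabi--Yau boundary
$\Delta$.
\begin{enumerate}
\item $\Aut(M,\Delta)$ has a rational polyhedral fundamental domain on
$\Nef^e(M)$. Up to this group, $M$ has only finitely many contraction morphisms,
birational or of fiber type. Every nef line bundle on $M$ is numerically
equivalent to a semi-ample $\QQ$-divisor.
\item If $M$ is $\QQ$-factorial, then $\PsAut(M,\Delta)$ has a rational
polyhedral fundamental domain on $\Mov^e(M)$. Up to this group, $M$ has only
finitely many small $\QQ$-factorial modifications.
\end{enumerate}
\end{thm}

A component without properly semi-stable sheaves is smooth, so (2) applies to
it. In general (2) applies to any small $\QQ$-factorialization.

In section \ref{sect:model}, we move the polarization toward $-K_X$. We show
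that every component is a birational contraction of a moduli space $Y$ with
canonical singularities and with $-K_Y$ semi-ample. For surfaces of positive
Kodaira dimension, Yamada has related the motion toward $K_X$ to the minimal
model program in a similar way (see \cite{Ya}).

In section \ref{sect:fiber}, we show that a general fiber of the anticanonical
fibration of $Y$ is an abelian variety. This is what one expects from
Fourier--Mukai transforms \cite{Br}. Our proof does not use them, and for this
reason it covers all $X$ and $\gamma$. We combine the Poisson structure of
Tyurin \cite{Ty} and Bottacin \cite{Bo} with a Hodge theoretic argument which
forces the fiber to be isotropic.

In section \ref{sect:cone}, we deduce the cone conjecture. The reduction to the
generic fiber of the anticanonical fibration is the strategy of Totaro \cite{To}
and F.~Xu \cite{Xu}. For the use of Shokurov polytopes and the passage between
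the different cones, compare \cite{LZ2} and \cite{GLSW}. Xu proved the
conjecture when the fibers have dimension at most 2, while his general reduction
assumes conjectures of the minimal model program and a covering property of the
generic fiber. Our fibers have arbitrary dimension, so we prove what is needed
of both for abelian fibers (Theorem \ref{thm:cone}).

\section{Preliminaries}\label{sect:pre}

\subsection{Local structure of moduli spaces}

Throughout, $L:=-K_X$ is semi-ample. Then $(L,H)>0$ for every ample $H$. For a
nef $\QQ$-divisor $D$, we set $\mu_D(E):=(c_1(E),D)/\rk E$. We also set
$\xi(E',E''):=\rk E''\,c_1(E')-\rk E'\,c_1(E'')$. By the Riemann--Roch theorem,
\begin{equation}\label{eq:RR}
\chi(E',E'')=\chi(E'',E')-(L,\xi(E',E'')).
\end{equation}
If $E'$ and $E''$ are $\mu_H$-semi-stable of the same slope, then
\begin{equation}\label{eq:ext2}
\Ext^2(E',E'')=\Hom(E'',E'(K_X))^{\vee}=0 .
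\end{equation}
Hence the stack of $\mu_H$-semi-stable sheaves of class $\gamma$ is smooth of
dimension $-\chi(\gamma,\gamma)$.

Let $E=\bigoplus_{i=1}^k E_i^{\oplus n_i}$ be poly-stable, with the $E_i$ stable
and distinct. By Luna's slice theorem, $\overline{M}_H(\gamma)$ is \'etale
locally isomorphic at $E$ to $\Ext^1(E,E)/\!\!/\Aut(E)$. This is the space of
semi-simple representations of dimension $(n_i)$ of the quiver with
$a_{ij}:=\dim\Ext^1(E_i,E_j)$ arrows from $i$ to $j$. Stable sheaves correspond
to simple representations. In particular $\overline{M}_H(\gamma)$ is normal and
has rational singularities \cite{Bou}. By a \emph{component} of
$\overline{M}_H(\gamma)$, we always mean a connected component containing a
stable sheaf. It is irreducible of dimension $1-\chi(\gamma,\gamma)$.

\begin{lem}\label{lem:divisor}
Let $M$ be a component and $P\subset M$ a prime divisor consisting of properly
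semi-stable points. Then a general point of $P$ is $E_1\oplus E_2$, where
$E_1\not\cong E_2$ are general stable sheaves of two components,
$\mu_L(E_1)=\mu_L(E_2)$ and $a_{12}=a_{21}=1$.
\end{lem}

\begin{proof}
Let $E=\bigoplus_{i=1}^k E_i^{\oplus n_i}$ be a general point of $P$. Then $P$
is the closure of the locus obtained by deforming the $E_i$, so
$\dim P=\sum_i a_{ii}$. We set
\[
s_i:=-\chi(E_i,E)=n_i(a_{ii}-1)+\sum_{j\ne i}a_{ij}n_j .
\]
Since $\dim M=1+\sum_i n_is_i$, we get $\sum_i(n_is_i-a_{ii})=0$. For $k=1$ this
reads $n_1^2(a_{11}-1)=a_{11}$, which is impossible with $n_1\ge2$. Thus
$k\geq 2$.

The quiver has a simple representation of dimension $(n_i)$, so it is strongly
connected. Hence $s_i\ge a_{ii}$ if $a_{ii}>0$. This also holds if $a_{ii}=0$,
because $\Hom(E_i,E')=0$ for a stable $E'\in M$. Therefore $s_i=a_{ii}$ for all
$i$, and $n_i=1$ if $a_{ii}>0$. In either case
\begin{equation}\label{eq:balance}
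\sum_{j\neq i}a_{ij}n_j=n_i .
\end{equation}
In the same way $-\chi(E,E_i)=a_{ii}$. By \eqref{eq:RR}, all the $\mu_L(E_i)$
are equal and $a_{ij}=a_{ji}$. Now \eqref{eq:balance} shows that adjacent
vertices have the same $n_i$, and that each vertex has exactly one neighbor $j$,
with $a_{ij}=1$. So $k=2$ and $n_1=n_2$. If $n_1>1$, then the quiver is a cycle
of length 2 without loops, which has no simple representation of dimension
$(n_1,n_1)$.
\end{proof}

\subsection{The canonical class and theta functions}

Let $Y$ be a component, $\mathcal Y$ the stack of semi-stable sheaves lying over
it, and $\cE$ the universal sheaf on $\mathcal Y\times X$. Let $p,q$ be the two
projections, and set
$\mathcal K:=\det{\bf R}p_*{\bf R}\mathcal Hom(\cE,\cE)$.

\begin{lem}\label{lem:canonical}
Assume that for every point of $Y$, all its stable factors have the same
$\mu_L$.
\begin{enumerate}
\item $K_Y$ is Cartier, its pull-back to $\mathcal Y$ is $\mathcal K$, and $Y$
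has canonical singularities.
\item Let $G$ be a vector bundle on a curve in $X$. Assume that, as a sheaf on
$X$, it satisfies $c_1(G)=kL$ with $k>0$ and $\chi(E\otimes G)=0$ for $E\in Y$.
Then there is a section $\theta_G$ of a positive multiple of $-K_Y$ which
vanishes exactly at those $E$ with $H^0(X,E\otimes G)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) At a poly-stable point $E$, we have $a_{ij}=a_{ji}$ by \eqref{eq:RR}. So
$\Aut(E)$ acts trivially on $\det\Hom(E,E)$ and on $\det\Ext^1(E,E)$. By Kempf's
lemma, $\mathcal K$ descends to a line bundle on $Y$. On the stable locus this
is $\omega_Y$. At a general point of a divisor as in Lemma \ref{lem:divisor},
the local model is $\CC^l\times(\CC^2/\!\!/\CC^*)$, with weights $1,-1$ on the
coordinates $x,y$ of $\CC^2$. A generator of $\mathcal K$ corresponds to the
contraction of the volume form with $x\partial_x-y\partial_y$. This is
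$\pm dz_1\wedge\dots\wedge dz_l\wedge d(xy)$, which generates $\omega_Y$. So the
two sheaves agree in codimension 1, and hence everywhere. Rational Gorenstein
singularities are canonical.

(2) We set $\delta:=c_1(\cE)^2-2r\ch_2(\cE)$ and write
$c_1(\cE)=p^*\ell+q^*c_1$. Let $\lambda:=\det{\bf R}p_*(\cE\otimes q^*G)$. The
equivariant Grothendieck--Riemann--Roch theorem gives, in
$\Pic(\mathcal Y)\otimes\QQ$,
\begin{equation}
\begin{split}
c_1(\mathcal K)&=-\tfrac12\,p_*(\delta\cdot q^*L),\\
c_1(\lambda)&=k\,p_*(\ch_2(\cE)\cdot q^*L)+\chi(G)\ell
=-\tfrac{k}{2r}\,p_*(\delta\cdot q^*L)+\tfrac1r\chi(E\otimes G)\,\ell .
\end{split}
\end{equation}
Hence $c_1(\lambda)=\frac kr c_1(\mathcal K)$. The complex
${\bf R}p_*(\cE\otimes q^*G)$ is locally a map of vector bundles of the same
rank, placed in degrees 0 and 1. Its determinant is a section of $\lambda^{-1}$,
and a suitable power of it is $\theta_G$.
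\end{proof}

\subsection{Minimal models and cones}

We use the terminology of \cite{BCHM}.

\begin{defn}
A pseudo-effective $\RR$-Cartier divisor on a normal projective variety is
\emph{good}, if the positive part $P_\sigma$ of the Nakayama--Zariski
decomposition of its pull-back to some resolution is semi-ample.
\end{defn}

Goodness is invariant under $\RR$-linear equivalence and positive scaling. If
$f$ is a birational morphism and $E\geq0$ is $f$-exceptional, then $D$ is good
if and only if $f^*D+E$ is. The pull-back of a good divisor by a surjective
morphism is good, and a nef good divisor is semi-ample. For these facts, see
\cite[Chap.~III]{Na}. A projective klt pair $(Y,\Theta)$ has a good minimal
model if and only if $K_Y+\Theta$ is good \cite[Thm.~1.1]{BH}. We also recall
that an MMP with scaling of an ample divisor, for a $\QQ$-factorial klt pair,
terminates if the pair has a minimal model or is not pseudo-effective
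(\cite{BCHM}, \cite[Thm.~4.1]{Bi2}).

The next lemma is Shokurov's finiteness of models. Since we only know the
existence of minimal models inside one polytope, we include the proof, which
follows \cite[Lem.~7.1]{BCHM}.

\begin{lem}\label{lem:geography}
Let $Y\to T$ be a morphism of projective varieties with $Y$ $\QQ$-factorial, and
let $\mathcal P$ be a polytope of klt boundaries on $Y$. Assume that
$(Y,\Theta)$ has a good minimal model over $T$ for every $\Theta\in\mathcal P$
such that $K_Y+\Theta$ is pseudo-effective over $T$. Then finitely many
birational contractions suffice to give a minimal model over $T$ for all these
$\Theta$.
\end{lem}

\begin{proof}
We use induction on $\dim\mathcal P$. By compactness, it is enough to work near
one such $\Theta_0$. A terminating MMP for $\Theta_0$ is a sequence of MMP steps
for all nearby $\Theta$. So we may assume that
$K_Y+\Theta_0\sim_{\RR,T}h^*A$, where $h:Y\to Z$ is a morphism over $T$ and $A$
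is ample over $T$. There is $c>0$ such that $A$ has degree at least $c$ on every
curve of $Z$ contracted to a point of $T$.

For $\Theta_1\in\mathcal P$, we set $\Theta_t:=(1-t)\Theta_0+t\Theta_1$. Then
$K_Y+\Theta_t\sim_{\RR,Z}t(K_Y+\Theta_1)$. So MMP steps and minimal models over
$Z$ are the same for all $0<t\leq1$. On any such model, a
$(K+\Theta_t)$-negative extremal ray over $T$ is $(K+\Theta_1)$-negative. Hence
it contains a curve on which $K+\Theta_1$ has degree at least $-2\dim Y$. If
$(1-t)c>2t\dim Y$, this curve is contracted to a point of $Z$.

We shrink $\mathcal P$ toward $\Theta_0$ by such a factor $t$. Then every MMP
over $T$ is an MMP over $Z$, and every minimal model over $Z$ is a minimal model
over $T$. By running an MMP with scaling, we see that the hypothesis holds over
$Z$. Over $Z$ the minimal models are constant along rays from $\Theta_0$, so we
conclude by applying the induction hypothesis to the proper faces of
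$\mathcal P$.
\end{proof}

\begin{lem}[{\cite[Prop.~4.1, Appl.~4.14]{Lo}}]\label{lem:Lo}
Let $\Lambda$ be a lattice and $\mathcal C\subset\Lambda_\RR$ an open convex
cone containing no line. Let $\mathcal C^+$ be the convex hull of the rational
points of $\overline{\mathcal C}$, and let $G\subset GL(\Lambda)$ preserve
$\mathcal C$. If $\Pi\subset\overline{\mathcal C}$ is a rational polyhedral cone
with $G\cdot\Pi\supset\mathcal C$, then $G\cdot\Pi=\mathcal C^+$ and $G$ has a
rational polyhedral fundamental domain on $\mathcal C^+$.
\end{lem}

\section{Construction of the anticanonical fibration}\label{sect:model}

For $t\in\QQ_{\ge0}$, we set $H_t:=H+tL$. It is an ample $\QQ$-divisor. The aim
of this section is the following result.

\begin{thm}\label{thm:model}
Let $M$ be a component of $\overline{M}_H(\gamma)$. For $n\gg0$, there is a
component $Y$ of $\overline{M}_{H_n}(\gamma)$ such that
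\begin{enumerate}
\item $E\mapsto E$ defines a birational contraction $Y\dashrightarrow M$,
\item $Y$ satisfies the assumption of Lemma \ref{lem:canonical}, and $-K_Y$ is
semi-ample.
\end{enumerate}
\end{thm}

We begin with three lemmas on the walls met by the ray $H_t$.

\begin{lem}\label{lem:wall}
Let $a<b$, and let $E$ be $\mu_{H_a}$-semi-stable but not
$\mu_{H_b}$-semi-stable. Then there are $t\in[a,b)$ and an exact sequence
\begin{equation}\label{eq:wall}
0\to E'\to E\to E''\to0
\end{equation}
of $\mu_{H_t}$-semi-stable sheaves of the same slope with $(L,\xi(E',E''))>0$.
\end{lem}

\begin{proof}
By Grothendieck's lemma, the saturated subsheaves $E'\subset E$ with
$\mu_{H_b}(E')>\mu_{H_b}(E)$ have only finitely many ranks and first Chern
classes. Take the smallest $t\geq a$ at which one of them satisfies
$\mu_{H_t}(E')=\mu_{H_t}(E)$.
\end{proof}

\begin{lem}\label{lem:codim}
Let $M$ be a component of $\overline{M}_H(\gamma)$ and $n\ge0$. The stable
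sheaves in $M$ which are not $H_n$-stable form a subset of codimension at
least 2.
\end{lem}

\begin{proof}
Fix $b>n$ and let $E$ be $H$-stable. Assume first that $E$ is
$\mu_{H_b}$-semi-stable. Then it is $\mu_{H_n}$-semi-stable, and a proper
subsheaf with the same $\mu_{H_n}$ as $E$ also has the same $\mu_H$. Such a
subsheaf has smaller $\chi/\rk$, so $E$ is $H_n$-stable.

Otherwise we have a sequence \eqref{eq:wall} with $a=0$. Since $E$ is simple,
$\Hom(E'',E')=0$ and the sequence does not split. By \eqref{eq:ext2} we get
$\chi(E'',E')\leq-1$, and then \eqref{eq:RR} gives $\chi(E',E'')\le-2$. By
\eqref{eq:ext2} again, the stack of all sequences \eqref{eq:wall} with the given
$t$ and the given invariants has dimension
\[
-\chi(E',E')-\chi(E'',E'')-\chi(E'',E')
=-\chi(\gamma,\gamma)+\chi(E',E'')\le-\chi(\gamma,\gamma)-2 .
\]
It is representable over the stack of the sheaves $E$, and there are only
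countably many choices of $t$ and of the invariants. Hence the lemma follows.
\end{proof}

\begin{lem}\label{lem:large}
For $n\gg0$, every $H_n$-semi-stable sheaf $E$ of class $\gamma$ is
$\mu_L$-semi-stable, and all its stable factors have the same $\mu_L$.
\end{lem}

\begin{proof}
Consider any exact sequence $0\to E'\to E\to E''\to0$ of
$\mu_{H_t}$-semi-stable sheaves of the same slope, with $E$ of class $\gamma$.
We set $\xi:=\xi(E',E'')$. By the Bogomolov inequality, $-(\xi^2)\leq c$ for a
constant $c$ depending only on $\gamma$ \cite[Thm.~4.C.3]{HL}. The
Cauchy--Schwarz inequality in the negative definite space $H_t^\perp$ gives
\[
(L,\xi)^2\le c\,\frac{(L,H)^2-(L^2)(H^2)}{(H_t^2)} .
\]
Since $(H_t^2)\to\infty$, there is $n$ such that $(L,\xi)=0$ whenever $t\ge n$.
This proves the second assertion. By Lemma \ref{lem:wall}, $E$ is
$\mu_{H_b}$-semi-stable for all $b>n$. Letting $b\to\infty$, we get the first.
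\end{proof}

\noindent{\it Proof of Theorem \ref{thm:model}:}
Take $n$ as in Lemma \ref{lem:large}. By Lemma \ref{lem:codim}, the sheaves in
$M$ which are stable for both $H$ and $H_n$ form a dense open subset. It is also
an open subset of a component $Y$ of $\overline{M}_{H_n}(\gamma)$. We have to
show that $M\dashrightarrow Y$ is a local isomorphism at a general point $E$ of
every prime divisor of $M$.

If $E$ is stable, this is Lemma \ref{lem:codim}. Otherwise $E=E_1\oplus E_2$ as
in Lemma \ref{lem:divisor}. The $E_i$ are $H_n$-stable by Lemma \ref{lem:codim},
and they have the same $\mu_H$, $\mu_L$ and $\chi/\rk$. So $E$ is poly-stable
for both polarizations. In the stack of $H$-semi-stable sheaves, those which are
not $H_n$-semi-stable form a closed substack. Its image in
$\overline{M}_H(\gamma)$ is closed and does not contain the poly-stable point
$E$. Hence $M\dashrightarrow Y$ is a morphism near $E$. By symmetry so is its
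inverse. This proves (1).

By Lemma \ref{lem:large}, Lemma \ref{lem:canonical} applies to $Y$ and every
$E\in Y$ is $\mu_L$-semi-stable. We claim that there is a smooth connected curve
$D\in|kL|$, $k>0$, such that $E_{|D}$ is a semi-stable vector bundle. If
$(L^2)=0$, then $\mu_L$-semi-stability means semi-stability on the generic fiber
of the elliptic fibration, and we take a general fiber. If $(L^2)>0$, we apply
Flenner's restriction theorem \cite{Fl} on the anticanonical model of $X$. By
Faltings' criterion \cite{Fa}, there is a non-zero vector bundle $G$ on $D$ with
$H^*(X,E\otimes G)=0$. Then $\theta_G$ does not vanish at $E$. Therefore $-K_Y$
is semi-ample.
\qed

\section{The fibers of the anticanonical fibration}\label{sect:fiber}

Let $Y$ be as in Theorem \ref{thm:model}, and let $g:Y\to B$ be the morphism
with connected fibers defined by $-K_Y$. A point counts as an abelian variety.

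\begin{thm}\label{thm:abelian}
A general fiber $F$ of $g$ is an abelian variety.
\end{thm}

\subsection{Restriction to an anticanonical curve}

We fix a curve $C\in|L|$ as follows. If $X$ is an elliptic surface with a
multiple fiber $mC$, we take this $C$. It is a smooth curve of genus 1 or a
nodal cycle of rational curves. In all other cases $|L|$ has a smooth member,
and we take it for $C$. The group $\Pic^0(C)$ of line bundles of degree 0 on
every component is connected of dimension 1. By the classifications of Atiyah
\cite{At} and of Drozd and Greuel \cite{DG}, the indecomposable vector bundles
on $C$ form countably many orbits under $\Pic^0(C)$.

If $r\ge2$, then a general $E\in Y$ is locally free. Indeed, the quotients of
length $l$ of a vector bundle of rank $r$ form a scheme of dimension $(r+1)l$
\cite[Thm.~0.4]{Y1}. So the locus where $E^{\vee\vee}/E$ has length $l$ has
codimension at least $2rl-(r+1)l$. If $r=1$, then a general $E$ is a twist of
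the ideal of a reduced finite set disjoint from $C$.

\begin{lem}\label{lem:simple}
For a general $E\in Y$, we have $E_{|C}=\bigoplus_{j=1}^kV_j$ with $V_j\neq0$
and $\End(E_{|C})=\CC^k$.
\end{lem}

\begin{proof}
By the countability above, there are indecomposable bundles $W_1,\dots,W_k$ and
a family of sheaves over a smooth variety $S$ dominating $Y$, whose restriction
to $C$ is $\bigoplus_jW_j\otimes P_j$ for some morphisms $P_j:S\to\Pic^0(C)$.
Since $\det E$ is fixed, $\bigotimes_jP_j^{\rk W_j}$ is constant. Hence for a
general $E$, the first map of the exact sequence
\[
\Ext^1(E,E)\to H^1(C,\mathcal End(E_{|C}))\to\Ext^2(E,E(K_X))\cong\CC
\]
has rank at most $k-1$. By Serre duality on $C$, we get
$\dim\End(E_{|C})\le k$.
\end{proof}

\begin{lem}\label{lem:constant}
Let $E\in Y$ be general, $F$ the fiber through $E$, and $V:=E_{|C}$. Then
$E'_{|C}\cong V$ for a general $E'\in F$.
\end{lem}

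\begin{proof}
We use the classical topology. Write $V=\bigoplus_jV_j$ as in Lemma
\ref{lem:simple}. The space $H^1(C,\mathcal End(V))$ is dual to
$\End(V)=\CC^k$. So the Kodaira--Spencer map of the family
$\bigoplus_jV_j\otimes P_j$ over $\Pic^0(C)^k$ is bijective at the origin. Thus
for $E'$ near $E$, we have $E'_{|C}\cong\bigoplus_jV_j\otimes P_j$ with all
$P_j$ near $\cO_C$.

If $P\ne\cO_C$ is near $\cO_C$, then
\begin{equation}\label{eq:nohom}
\Hom(V_i,V_j\otimes P)=0\quad\text{for all }i,j.
\end{equation}
For $i\ne j$ this follows from semi-continuity. For $i=j$, suppose that there
are non-zero maps for a sequence $P\to\cO_C$. After normalization, a subsequence
converges to a non-zero endomorphism of $V_j$, that is, to an isomorphism. Then
$P^{\rk V_j}=\cO_C$ for almost all its members, which is absurd.

We fix such a $P$ and set
$G_j:=(V_j\oplus\bigoplus_{i\ne j}V_i\otimes P^{-1})^\vee$. By Lemma
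\ref{lem:canonical}, we get a pluri-anticanonical section $\theta_{G_j}$. It
vanishes at $E$, and hence on the whole of $F$. For $E'\in F$ near $E$, we have
$\Hom(V_i\otimes P^{-1},E'_{|C})=0$ by \eqref{eq:nohom} and semi-continuity.
Therefore $\Hom(V_j,E'_{|C})\neq0$, and \eqref{eq:nohom} gives $P_j=\cO_C$. So
the constructible set of $E'\in F$ with $E'_{|C}\cong V$ contains a neighborhood
of $E$, and it is Zariski dense.
\end{proof}

\subsection{The Poisson structure along a fiber}

At a stable point, $T_EY=\Ext^1(E,E)$ and $T_E^*Y=\Ext^1(E,E(-C))$. The
inclusion $\cO_X(-C)\to\cO_X$ induces a map
\begin{equation}
\pi:T^*_Y\to T_Y
\end{equation}
on the stable locus, which is skew-symmetric (\cite{Ty}, \cite{Bo}). It extends
to the whole smooth locus $Y_{reg}$. Indeed, the same inclusion gives a morphism
from the cotangent complex of $\mathcal Y$ to its tangent complex. So for local
functions $f_1,f_2$ on $Y$, the function $\langle df_2,\pi(df_1)\rangle$ is
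regular on the stack, and it descends to $Y$.

Let $F$ be a general fiber. It is normal with canonical singularities, and
$K_F=K_{Y|F}$ is torsion. The morphism $g$ is smooth along
$F^0:=F\cap Y_{reg}$, and $F\setminus F^0$ has codimension at least 2 in $F$.
Since $F$ is not uniruled, $\Aut^0(F)$ is an abelian variety. It acts with
finite stabilizers, so a non-zero vector field on $F^0$ has no zeros.

We first give a formula for the inverse of $\pi$. By a \emph{framed family} over
a smooth variety $U$, we mean a $U$-flat sheaf $\mathcal G$ on $U\times X$,
locally free (possibly zero) near $U\times C$, together with an isomorphism
$\mathcal G_{|U\times C}\cong\cO_U\boxtimes W$ for a bundle $W$ on $C$. A
tangent vector $u$ of $U$ gives a first order deformation $G_\epsilon$ of a
member $G$. The inverse image of $W\otimes1\subset W\otimes\CC[\epsilon]$ in
$G_\epsilon$ is an extension of $G$ by $G(-C)$. Its class
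$\tilde\kappa(u)\in\Ext^1(G,G(-C))$ lifts the Kodaira--Spencer class
$\kappa(u)$. We set
\begin{equation}
\omega_{\mathcal G}(u,v):=\tr(\tilde\kappa(u)\circ\kappa(v))\in H^2(X,K_X)=\CC .
\end{equation}
The construction of the extension is exact in $\mathcal G$. So for an exact
sequence of framed families, $\tilde\kappa(u)$ and $\kappa(v)$ are morphisms in
the filtered derived category. By the additivity of traces \cite[V.3.7]{Il},
$\omega_{\mathcal G}$ is additive in exact sequences of framed families.

By Lemma \ref{lem:constant}, there is a framed family $\mathcal F$ of stable
sheaves over a smooth variety $U$, with $W=V$, whose classifying map $U\to F^0$
is dominant. Since $\kappa=\pi\circ\tilde\kappa$, we have
\begin{equation}\label{eq:leaf}
T_{F^0}\subset\im\pi\quad\text{at a general point of }F^0 .
\end{equation}

\begin{lem}\label{lem:form}
There is a regular 2-form $\omega$ on $F^0$ whose pull-back to $U$ is
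$\omega_{\mathcal F}$, and whose kernel is a subbundle of $T_{F^0}$ generated by
global vector fields.
\end{lem}

\begin{proof}
The conormal bundle $N^*$ of $F^0$ is trivial, and regular functions on $F^0$
are constant. So the map $N^*\to N$ induced by $\pi$ is a constant matrix. Its
kernel $N_0^*$ is a trivial subbundle. The sheaf
$\mathcal A:=\pi(N_0^*)\subset T_{F^0}$ is generated by global vector fields.
Since these have no zeros, $\mathcal A$ is a trivial subbundle. We set
$\mathcal Q:=T_{F^0}/\mathcal A$.

At every point $\pi(N^*)\cap T_{F^0}=\mathcal A$, so $\pi(N^*)$ has constant
rank. By skew-symmetry, its annihilator in $T^*_{Y|F^0}$ is
$\mathcal R:=\pi^{-1}(T_{F^0})$. The restriction $\mathcal R\to T^*_{F^0}$ has
kernel $N_0^*$ and image $\mathcal Q^*$. Hence $\pi$ induces a skew-symmetric
map $\bar\pi:\mathcal Q^*\to\mathcal Q$. By \eqref{eq:leaf}, it is generically
surjective. Its determinant is thus a non-zero section of $-2K_F$ over $F^0$.
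Since $K_F$ is torsion, it vanishes nowhere. The inverse of $\bar\pi$ defines a
2-form $\omega$ with kernel $\mathcal A$. It satisfies
$\omega(\pi\zeta,v)=\langle\zeta,v\rangle$ for $\zeta\in\mathcal R$. Taking
$\zeta=\tilde\kappa(u)$, we see that its pull-back is $\omega_{\mathcal F}$.
\end{proof}

To prove the next lemma, we express $\omega_{\mathcal F}$ as one of Mumford's
forms \cite{Mu} attached to a family of 0-cycles.

\begin{lem}\label{lem:isotropic}
$\omega=0$.
\end{lem}

\begin{proof}
We are free to replace $U$ by a smooth variety dominating it. Assume first that
$r\ge2$. We may assume that all the members $E$ of $\mathcal F$ are locally
free. Take $m\gg0$ such that every $E(mH-C)$ is globally generated with $H^1=0$,
and such that $V(mH)$ is globally generated. Since $C$ is a curve, $r-1$ general
sections give a subbundle $\cO_C(-mH)^{\oplus(r-1)}\subset V$. We replace $U$ by
the affine bundle parametrizing the lifts $\cO_X(-mH)^{\oplus(r-1)}\to E$ of
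this fixed inclusion. By Bertini's theorem on $X\setminus C$, a general lift
degenerates along a reduced finite set $Z$ disjoint from $C$, and its cokernel
is $I_Z\otimes\mathcal L$ for a fixed line bundle $\mathcal L$ on $X$.

After shrinking $U$ and taking an \'etale cover, we get exact sequences of
framed families
\begin{equation}
\begin{gathered}
0\to\cO_U\boxtimes\cO_X(-mH)^{\oplus(r-1)}\to\mathcal F\to\mathcal I\to0,\\
0\to\mathcal I\to\cO_U\boxtimes\mathcal L\to\textstyle\bigoplus_i\cO_{z_i}\to0 .
\end{gathered}
\end{equation}
Here $\cO_{z_i}$ is the structure sheaf of the graph of a morphism
$z_i:U\to X\setminus C$, and the two constant families have constant framings.
(For $\cO_U\boxtimes\mathcal L$ this can be arranged because $H^0(C,\cO_C)=\CC$.)
If $r=1$, the same holds with $\mathcal I=\mathcal F$. By additivity,
\begin{equation}\label{eq:mumford}
\omega_{\mathcal F}=-\sum_iz_i^*\tau,
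\end{equation}
where $\tau$ is the regular 2-form on $X\setminus C$ attached to the family of
all its points. Since $X\setminus C$ is a surface, $\tau$ is closed.

By \eqref{eq:mumford}, the class $[\omega_{\mathcal F}]\in H^2(U,\CC)$ lies in
the image $I$ of the morphism of mixed Hodge structures
$\sum_iz_i^*:H^2(X\setminus C)\to H^2(U)$. By \cite{De}, $W_2H^2(X\setminus C)$
is a quotient of $H^2(X)$, and by strictness so is $W_2I$. Since $X$ is
rational, $W_2I$ is of type $(1,1)$.

On the other hand, $F$ has canonical singularities, so $\omega$ extends to a
regular form on a resolution of $F$ \cite[Thm.~1.4]{GKKP}. Hence
$\omega_{\mathcal F}$ is regular on a smooth compactification of $U$, and
$[\omega_{\mathcal F}]$ is of type $(2,0)$ in $W_2H^2(U)$. Therefore
$[\omega_{\mathcal F}]=0$. Since logarithmic forms inject into the cohomology of
$U$ \cite{De}, we get $\omega_{\mathcal F}=0$, and hence $\omega=0$.
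\end{proof}

\noindent{\it Proof of Theorem \ref{thm:abelian}:}
By Lemmas \ref{lem:form} and \ref{lem:isotropic}, $T_{F^0}$ is generated by
global vector fields. So the abelian variety $\Aut^0(F)$ has a dense orbit. This
orbit is complete, and hence equal to $F$.
\qed

\section{The cone conjecture}\label{sect:cone}

Theorem \ref{thm:main} is a consequence of Theorems \ref{thm:model} and
\ref{thm:abelian} and of the case $\Theta=0$ of the following result.

\begin{thm}\label{thm:cone}
Let $(Y,\Theta)$ be a projective klt pair with $\Theta$ a $\QQ$-divisor. Assume
that $-(K_Y+\Theta)\sim_\QQ g^*A$, where $g:Y\to B$ is a surjective morphism to
a normal variety, $A$ is an ample $\QQ$-divisor, and a general fiber of $g$ is
an abelian variety. Let $\psi:Y\dashrightarrow M$ be a birational contraction.
Then $M$ has a Calabi--Yau boundary, and {\rm(1)} and {\rm(2)} of Theorem
\ref{thm:main} hold for every Calabi--Yau boundary on $M$.
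\end{thm}

By adjunction, $\Theta$ does not meet a general fiber. We replace $(Y,\Theta)$
by a $\QQ$-factorial terminalization \cite[Cor.~1.4.3]{BCHM}, which does not
change a general fiber. Then the prime divisors of $Y$ are exactly the
divisorial valuations of discrepancy $\leq0$.

\subsection{Automorphisms of the generic fiber}

We set $\KK:=\CC(B)$. The generic fiber $Y_\eta$ is a torsor under an abelian
variety $J$ over $\KK$. Let $\Gamma$ be the group of $\KK$-automorphisms of
$Y_\eta$.

\begin{lem}\label{lem:action}
$\Gamma$ acts on $Y$ by pseudo-automorphisms over $B$ which preserve $\Theta$.
\end{lem}

\begin{proof}
Take a rational $k$-canonical form $\Omega$ with divisor $-k(\Theta+g^*A)$. It
has no zeros or poles on $Y_\eta$. So for $\alpha\in\Gamma$, we have
$\alpha^*\Omega=c^k\Omega$, where $c$ is the determinant of the induced
automorphism of the Lie algebra of $J$. Since $c$ is algebraic over $\QQ$, it
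lies in $\CC^*$. The discrepancy of a divisorial valuation $v$ is
$\frac1k\operatorname{ord}_v\Omega+v(g^*A)$. Hence $\alpha$ preserves
discrepancies, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:cover}
There are finitely many effective divisors $D_1,\dots,D_e$ on $Y$ with the
following property. For every effective $\RR$-divisor $D$, there is
$\alpha\in\Gamma$ such that
\[
\alpha^*D\equiv\sum_ia_iD_i-b\,g^*A,\qquad a_i\ge0,\ b\in\RR .
\]
\end{lem}

\begin{proof}
Let $\bar N$ be the quotient of $N^1(Y)$ by the span of the vertical divisors.
This span has a basis of vertical prime divisors. For each of them, say $P$, the
divisor $b\,g^*A-P$ is $\QQ$-linearly equivalent to an effective divisor if
$b\gg0$. So it is enough to find $D_i$ such that $\alpha^*D=\sum_ia_iD_i$ in
$\bar N$. We have a $\Gamma$-equivariant map $\Pic(Y_\eta)\to\bar N$ whose image
is a finitely generated group.

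We first work in the N\'eron--Severi space $\NS(Y_\eta)_\RR$, following
Prendergast-Smith \cite{PS}. It is the space of Rosati symmetric elements of
$R:=\End_\KK(J)\otimes\RR$, a semi-simple algebra with a positive involution.
The ample cone $\mathcal C$ is the homogeneous self-dual cone of positive
definite elements. The group $R^\times$ acts by $x\mapsto u'xu$, its image
contains the identity component of $\Aut(\mathcal C)$, and $\Aut_\KK(J)$ is an
arithmetic subgroup of it. If the torsor $Y_\eta$ has order $n$, then the
automorphisms of $J$ which are trivial on $J[n]$ fix its class, so they lift to
$\Gamma$. They form a subgroup of finite index. By Ash's reduction theory
\cite[Chap.~II]{AMRT} and Lemma \ref{lem:Lo}, there are rational nef classes
$\ell_1,\dots,\ell_s$ which span a cone whose $\Gamma$-translates cover
$\mathcal C^+$. A rational nef class is the pull-back of an ample class on the
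quotient of $Y_\eta$ by an abelian subvariety of $J$. So we may assume that
$\ell_i$ is the class of an effective divisor $B_i$ on $Y_\eta$.

Next we use translations $t_y$, $y\in J(\KK)$. By the theorem of the square,
$\phi_i(y):=t_y^*B_i-B_i$ is a homomorphism $J(\KK)\to\Pic(Y_\eta)$. Let
$y_1,\dots,y_l\in J(\KK)$ generate the image of
$(\phi_i)_i:J(\KK)\to\bar N^s$. We shall show that the closures of the divisors
\begin{equation}\label{eq:translates}
t_y^*B_i,\qquad y=\textstyle\sum_j\epsilon_jy_j,\quad\epsilon_j\in\{0,1\},
\end{equation}
have the required property.

The class $\ell$ of $D_\eta$ belongs to $\mathcal C^+$. Applying an element of
$\Gamma$, we may assume that $\ell=\sum_{i\in S}a_i\ell_i$ with all $a_i>0$. Let
$J'\subset J$ be the largest abelian subvariety on which $\ell$ is trivial. Then
the components of $D_\eta$ and the $B_i$, $i\in S$, are numerically trivial on
the $J'$-orbits. Hence they are pulled back from $Y_\eta/J'$, and $\ell$ comes
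from an ample class there. By this ampleness and Poincar\'e's reducibility
theorem, the map
\[
\sum_{i\in S}a_i\phi_i:J(\KK)\otimes\RR\to\Pic^0(Y_\eta/J')\otimes\RR
\]
is surjective. Therefore $D_\eta\sim_\RR\sum_{i\in S}a_i(B_i+\phi_i(x))$ for
some $x\in J(\KK)\otimes\RR$. Applying $t_y^*$ replaces $x$ by $x+y$. So, as far
as classes in $\bar N$ are concerned, we may assume that $x=\sum_jc_jy_j$ with
$0\le c_j\le1$. Then $B_i+\phi_i(x)$ is a convex combination of the divisors
\eqref{eq:translates}.
\end{proof}

\subsection{Existence and finiteness of minimal models}

\begin{lem}\label{lem:good}
Let $D$ be an effective $\RR$-divisor on $Y$ and $b\in\RR$. If $D-b\,g^*A$ is
pseudo-effective, then it is good.
\end{lem}

\begin{proof}
Effective divisors on an abelian variety are semi-ample. So for small
$\epsilon>0$, the klt pair $(Y,\Theta+\epsilon D)$ is its own good minimal model
over a non-empty open subset of $B$. By \cite[Thm.~1.1]{HX}, extended to real
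boundaries in \cite{Ha}, it has a good minimal model $Y\dashrightarrow Y'$ over
$B$. Let $D'$ and $\Theta'$ be the push-forwards. There is a morphism
$h:Y'\to Z$ over $B$ with connected fibers such that $D'\sim_\RR h^*D_Z$ and
$D_Z$ is ample over $B$. Let $A_Z$ be the pull-back of $A$ to $Z$. On a common
resolution of $Y$ and $Y'$, the pull-back of $D$ is the sum of the pull-back of
$D'$ and an effective divisor which is exceptional over $Y'$. So $D_Z-bA_Z$ is
pseudo-effective, and it is enough to show that it is good.

The pair $(Y',\Theta')$ is klt and $K_{Y'}+\Theta'\sim_\QQ-h^*A_Z$. By Ambro's
canonical bundle formula \cite[Thm.~0.2]{Am}, there is a klt pair
$(Z,\Theta_Z)$ with $K_Z+\Theta_Z\sim_\QQ-A_Z$. For small $\delta>0$,
\[
\delta(D_Z-bA_Z)\sim_\RR K_Z+\Theta_Z+\bigl(\delta D_Z+(1-\delta b)A_Z\bigr),
\]
and the last term is ample. Hence this divisor is good by \cite{BCHM}.
\end{proof}

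\begin{prop}\label{prop:chambers}
There are finitely many birational contractions
$\varphi_j:Y\dashrightarrow Y_j$ to $\QQ$-factorial varieties, and rational
polyhedral cones $\Pi_j\subset N^1(Y)$, such that
\begin{enumerate}
\item every element of $\Pi_j$ is the class of $\varphi_j^*P+E$, where $P$ is
semi-ample on $Y_j$ and $E\geq 0$ is $\varphi_j$-exceptional,
\item every effective class is moved into some $\Pi_j$ by an element of
$\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
Take an effective $T\sim_\QQ g^*A$ such that $(Y,\Theta+2T)$ is klt, and take
the $D_i$ of Lemma \ref{lem:cover}. For a small rational $\epsilon>0$, the
divisors
\[
\Xi=\Theta+(1-b)T+\sum_ia_iD_i,\qquad 0\le a_i\le\epsilon,\ |b|\le\epsilon,
\]
form a rational polytope $\mathcal P$ of klt boundaries, and
$K_Y+\Xi\sim_\RR\sum_ia_iD_i-b\,g^*A$. By Lemmas \ref{lem:good} and
\ref{lem:geography}, finitely many $\varphi_j$ give a minimal model for every
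$\Xi\in\mathcal P$ with $K_Y+\Xi$ pseudo-effective.

Let $\mathcal P_j$ be the set of $\Xi\in\mathcal P$ for which $\varphi_j$ is a
weak log canonical model. It is defined by rational linear inequalities for the
discrepancies of the contracted divisors, together with the condition that
$K_{Y_j}+\varphi_{j*}\Xi$ is log canonical and nef. By Shokurov's theorem
\cite[Prop.~3.2]{Bi1}, it is a rational polytope. For $\Xi\in\mathcal P_j$, the
divisor $K_{Y_j}+\varphi_{j*}\Xi$ is nef and good, and hence semi-ample. Let
$\Pi_j$ be the cone spanned by the classes of $K_Y+\Xi$, $\Xi\in\mathcal P_j$.
Then (1) holds, and (2) follows from Lemma \ref{lem:cover}.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:cone}:}

\emph{Step 1. Boundaries and good divisors on $M$.}
Take an effective $A'\sim_\QQ A$ such that $(Y,\Theta+g^*A')$ is klt. Since
$K_Y+\Theta+g^*A'\sim_\QQ0$, the map $\psi$ is crepant for this pair. Hence
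\begin{equation}\label{eq:boundary}
\Delta=\psi_*(\Theta+g^*A')
\end{equation}
is a Calabi--Yau boundary. Moreover, every effective $\RR$-Cartier divisor $D$
on $M$ is good. Indeed, $\psi^*D$ is good by Lemma \ref{lem:good}. On a common
resolution, the pull-backs of $D$ and of $\psi^*D$ differ by a divisor which is
exceptional over $Y$, and hence also over $M$.

\emph{Step 2. Reduction to boundaries of the form \eqref{eq:boundary}.}
Let $\Delta$ be any Calabi--Yau boundary, and let
$(\widetilde M,\widetilde\Delta)$ be a small $\QQ$-factorialization of
$(M,\Delta)$. By Step 1 for $\widetilde M$, the pair
$(\widetilde M,(1+\epsilon)\widetilde\Delta)$ has a good minimal model $M_1$.
Then $M_1$ is klt, and $-K_{M_1}$ is semi-ample and defines a fibration
$g_1:M_1\to B_1$. The push-forward of $\widetilde\Delta$ is effective and
$\QQ$-linearly equivalent to $-K_{M_1}$, so it is pulled back from $B_1$. The
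divisors contracted by $\widetilde M\dashrightarrow M_1$ have negative
discrepancy for $(M_1,0)$. Hence $M$ is a birational contraction of a
$\QQ$-factorial terminalization $(Y_1,\Theta_1)$ of $(M_1,0)$, and $\Delta$ has
the form \eqref{eq:boundary} with respect to $(Y_1,\Theta_1)\to B_1$.

It remains to see that a general fiber $F_1$ of $g_1$ is abelian. Rational
functions on $B$ are ratios of pluri-anticanonical sections on $\widetilde M$,
so $\CC(B)\subset\CC(B_1)$. Thus $F_1$ is birational to a subvariety $F_2$ of an
abelian fiber of $g$. Since $F_1$ is klt with $K_{F_1}\sim_\QQ0$, a resolution
of it has Kodaira dimension $\leq0$. So $F_2$ is an abelian variety
\cite[\S10]{Ue}. The map $F_1\dashrightarrow F_2$ is a morphism, because $F_1$
has rational singularities. It contracts no divisor, because $K_{F_1}\equiv0$.
Since $F_2$ is smooth, it is an isomorphism.

We may therefore replace $Y$ by $Y_1$ and assume \eqref{eq:boundary}. By Lemma
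\ref{lem:action}, every pseudo-automorphism of $M$ induced by $\Gamma$ then
preserves $\Delta$.

\emph{Step 3. Finiteness of birational contractions.}
Let $\mathcal S$ be the set of birational contractions of $Y$, up to
isomorphisms of the targets. If $\psi':Y\dashrightarrow M'$ belongs to
$\mathcal S$ and $a$ is an ample class on $M'$, then $\psi'$ is the ample model
of the big class $\psi'^*a$. In particular $\psi'$ is determined by this class.
If $\psi'^*a\in\Pi_j$, then by Proposition \ref{prop:chambers} (1), $\psi'$ is
the composite of $\varphi_j$ and the morphism defined by the semi-ample class
$\varphi_{j*}\psi'^*a$. This morphism depends only on the smallest face of
$\varphi_{j*}\Pi_j$ containing the class. Hence only finitely many $\psi'$ arise
in this way. By Proposition \ref{prop:chambers} (2), they meet every
$\Gamma$-orbit in $\mathcal S$. So there are finitely many orbits.

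\emph{Step 4. The nef cone.}
Let $\psi_i=\psi\circ\alpha_i$, $\alpha_i\in\Gamma$, be those of the above
finitely many contractions which lie in the orbit of $\psi$. For each $(i,j)$
such that $\psi_i\circ\varphi_j^{-1}:Y_j\dashrightarrow M$ is a morphism, we set
\[
\Pi_{ij}:=\{a\in N^1(M)\mid\psi_i^*a\in\Pi_j\}.
\]
It is a rational polyhedral cone. Its elements pull back to classes of
semi-ample divisors on $Y_j$, so they are classes of semi-ample divisors on $M$.
Let $\Pi$ be the sum of the $\Pi_{ij}$.

Let $a$ be an ample class on $M$. There is $\alpha\in\Gamma$ with
$(\psi\circ\alpha)^*a\in\Pi_j$ for some $j$. By Step 3,
$\psi\circ\alpha=\beta\circ\psi_i$ for some $i$ and some automorphism $\beta$ of
$M$. Then $\beta^*a\in\Pi_{ij}$. Since $\beta$ is induced by
$\alpha\circ\alpha_i^{-1}$, it preserves $\Delta$. Thus the translates of $\Pi$
by $\Aut(M,\Delta)$ cover the ample cone $\mathcal C$.

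By Lemma \ref{lem:Lo}, their union is $\mathcal C^+$, and there is a rational
polyhedral fundamental domain on it. In particular every rational nef class is
semi-ample, and $\mathcal C^+\subset\Nef^e(M)$. Conversely a nef effective
divisor is semi-ample by Step 1, so its class lies in $\mathcal C^+$. Finally,
every contraction morphism is defined, up to $\Aut(M,\Delta)$, by a class in
$\Pi$, and it depends only on the smallest face containing this class. This
proves (1).

\emph{Step 5. The movable cone.}
Assume that $M$ is $\QQ$-factorial. Let $D$ be an effective $\RR$-divisor whose
class lies in the closed movable cone. By Step 1, $(M,\Delta+\epsilon D)$ has a
good minimal model. The negative part of the Nakayama--Zariski decomposition of
$D$ is zero, so no divisor is contracted. Hence
\[
\Mov^e(M)=\bigcup_{f:M\dashrightarrow M'}f^*\Nef^e(M'),
\]
where $f$ runs over the small $\QQ$-factorial modifications. Suppose that
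$f'\circ\psi=f\circ\psi\circ\alpha$ in $\mathcal S$ for some $\alpha\in\Gamma$.
Then $\alpha$ permutes the divisors contracted by $\psi$, so it induces an
element of $\PsAut(M,\Delta)$. By Step 3, there are therefore finitely many
$f_i:M\dashrightarrow M_i$ up to $\PsAut(M,\Delta)$. We apply Step 4 to each
$(M_i,f_{i*}\Delta)$ and take the sum of the pull-backs of the resulting cones.
This is a rational polyhedral cone in $\Mov^e(M)$ whose translates by
$\PsAut(M,\Delta)$ cover $\Mov^e(M)$. Now (2) follows from Lemma \ref{lem:Lo},
applied to the interior of the movable cone.
\qed

\begin{ex}
Let $X\to\PP^1$ be any relatively minimal rational elliptic surface and
$\gamma=(1,0,1-n)$. Then $Y=M$ is the Hilbert scheme $X^{[n]}$, and $g$ is the
natural map to $S^n\PP^1=\PP^n$. A general fiber is a product of $n$ elliptic
curves. The nef cone of $X$ is a face of the nef cone of $X^{[n]}$, so the
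latter is not polyhedral if $X$ has infinitely many $(-1)$-curves. For $n=1$ we
recover the theorem of \cite{To} for these surfaces.
\end{ex}

\begin{rem}
In Theorem \ref{thm:main}, semi-ample cannot be weakened to nef. If $X$ is the
blow-up of $\PP^2$ at nine very general points, then
$\overline{M}_H(1,0,0)\cong X$ has infinitely many $(-1)$-curves and no
non-trivial automorphisms. We have not treated the other rational surfaces which
carry a Calabi--Yau boundary, such as Coble surfaces. Nor does the proof give an
explicit fundamental domain.
\end{rem}

\end{document}
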